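\documentclass[onecolumn,pre]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\De}{\mathrm{De}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bf}{\mathrm{B}}
\newcommand{\Ev}{\mathrm{E}_v}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sw}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finite Extension of Polymers through the Coil--Stretch Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary statistics of FENE-P polymers in a random flow are derived from
the equation for the full conformation tensor, with no reduction to a single
axis.  For the Batchelor--Kraichnan flow, the distribution of large extensions
and its moments are obtained in closed form at every Deborah number, including
the coil--stretch transition.  The relative error is proved to vanish as a
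power of $\rho_0/\rho_{\mathrm m}$, the ratio of the coil size to the maximal
length.  For non-Gaussian, time-correlated flows whose stretching obeys an
invariance principle, the mean polymer stress near and above the transition
follows a universal law that involves only the mean and variance of the
stretching rate.  At the transition the stress decays as
$1/\ln(\rho_{\mathrm m}/\rho_0)$, with an explicit coefficient.
\end{abstract}

\maketitle

Dissolved polymers begin to affect a turbulent flow, and to reduce its drag,
when the flow stretches them faster than they can relax~\cite{Lumley}.  The
onset of the effect is therefore governed by their length and stress near the
coil--stretch transition.  In simulations these quantities are usually computed
from the FENE-P model~\cite{Bird}, a nonlinear equation for the conformation
tensor, so it is desirable to know what that equation predicts.

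Balkovsky, Fouxon and Lebedev~\cite{BFL} and Chertkov~\cite{Chertkov} located
the transition at unit Deborah number and found the power law obeyed by
intermediate lengths.  Thiffeault~\cite{Thiffeault} treated the FENE-P model by
keeping only the longest axis of the tensor and driving it with Gaussian white
noise.  He obtained one distribution for the coiled state and another for the
stretched state.  Both fail at the transition, where the moments of the first
are infinite and those of the second vanish.  Exact distributions were later
found for the end-to-end \emph{vector} of Hookean~\cite{CMV} and FENE~\cite{MV}
dumbbells in the Batchelor--Kraichnan flow, and the FENE distribution has
recently been obtained rigorously from a scaling limit~\cite{BT}.  These
solutions rest on a closed Fokker--Planck equation for the length, which the
tensor model does not possess, and simulations show that the two models have
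different statistics~\cite{VPBT}.  For time-correlated flows the analytical
results concern mainly the exponent of the power law~\cite{BFL,MuV,FP}, rather
than the amplitudes that fix the stress.

In this letter we determine these amplitudes for the full tensor equation.  The
first main result, Eqs.~\eqref{eq:Z}--\eqref{eq:prob}, gives the moments and
the distribution of large extensions in the Batchelor--Kraichnan flow below, at
and above the transition.  It comes from an exact sum rule that ties the
stretched polymers to the coiled ones.  The second, Eq.~\eqref{eq:universal},
gives the mean stress through the transition without assuming that the flow is
Gaussian, isotropic or delta-correlated.  Along the way we prove that the
stationary state is unique, and that the one-axis reduction is asymptotically
exact above the transition.  The flow is incompressible and the polymers are
passive throughout.

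\section{Equation of Motion}
\label{sec:eom}

We measure lengths in units of the maximal extension $\rho_{\mathrm m}$, and
set $\eps:=\rho_0/\rho_{\mathrm m}$ and $L:=\ln(1/\eps)$, where $\rho_0$ is the
size of a coil.  Along a fluid trajectory in $d\ge2$ dimensions, with velocity
gradient $\sigma(t)$, the conformation tensor obeys
\begin{equation}
  \dot\A=\sigma\A+\A\sigma^T-\frac2\tau\,(f\A-\eps^2\mathbb I),\qquad
  f=\frac1{1-x},\qquad x:=\rho^2:=\tr\A .
  \label{eq:A}
\end{equation}
(The constant factor $1+O(\eps^2)$ often included in $f$ can be absorbed in
$\tau$ and $\eps$, and changes none of the asymptotic results.)  The
eigenvalues of $\A$ are $\rho_1^2\ge\dots\ge\rho_d^2$.

Let $W(t,s)$ be the deformation matrix, with $\partial_tW=\sigma W$ and
$W(s,s)=\mathbb I$, and let $\dot u=f/\tau$.  Then \eqref{eq:A} becomes
\begin{gather}
  \A(t)=e^{-2[u(t)-u(s)]}\,W(t,s)\A(s)W(t,s)^T
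  +\frac{2\eps^2}{\tau}\int_s^te^{-2[u(t)-u(t')]}\,W(t,t')W(t,t')^T\,dt',
  \label{eq:int}\\
  (1-x)\,du=dt/\tau .
  \label{eq:du}
\end{gather}
We take these equations as the definition of the model, with $\A\ge0$, $x\le1$,
and $u$ continuous and increasing.  They make sense for any continuous $W$, and
for white noise they give the Stratonovich interpretation.  The function
$U:=u-t/\tau$ is nondecreasing, since $dU=x\,du$.

The flow is stationary and ergodic, with $\det W=1$.  Writing
$h(t,s):=\ln\|W(t,s)\|$ for the logarithm of the operator norm, we assume that
\begin{equation}
  \Big\langle\sup\sum_i\,[h(t_i,s_i)-1]\Big\rangle<\infty ,
  \label{eq:integrable}
\end{equation}
where the supremum is over finite, possibly empty, families of nonoverlapping
intervals $[s_i,t_i]\subset[0,1]$.  This holds whenever $\av{\|\sigma\|}$ is
finite, and also for white noise (Section~\ref{sec:correlated}).  The Lyapunov
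exponent $\lb:=\lim h(t,0)/t$ is assumed positive, and $\De:=\lb\tau$.
Appendix~\ref{app:unique} shows that for $\eps>0$ there is exactly one
stationary solution.  It is positive definite, depends only on the past of the
flow, and attracts all other solutions.  All averages refer to it.

The polymer stress is proportional to $f\A-\eps^2\mathbb I$.  It is convenient
to introduce the stress-weighted average
\begin{equation}
  \sw{F}:=\tau\Big\langle\int_0^1F(\A(t))\,dU(t)\Big\rangle ,
  \qquad\text{so that}\qquad \sw{(1-x)F/x}=\av F .
  \label{eq:sw}
\end{equation}
For a smooth flow $\sw F=\av{fxF}$.  We call $S:=\sw1$ the mean stress; it
differs from the mean trace of $f\A-\eps^2\mathbb I$ by the constant $d\eps^2$.

When the variance of $h(t,0)$ grows as $\Delta t$, we use the parameters of
Ref.~\cite{Thiffeault} and two combinations of them:
\begin{equation}
  \xi:=\frac1{\Delta\tau},\qquad \zeta:=\frac{\lb}{\Delta},\qquad
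  a:=\zeta-\xi=\zeta(1-\De^{-1}),\qquad \alpha:=\max(-a,0).
\end{equation}
The basic example is the Batchelor--Kraichnan (BK) flow, in which $\sigma$ is
Gaussian with zero mean and
\begin{equation}
  \av{\sigma_{ij}(t)\sigma_{kl}(t')}=\frac{\Delta}{d-1}\,
  [(d+1)\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk}]\,
  \delta(t-t').
  \label{eq:BK}
\end{equation}
We need one standard fact about it~\cite{LeJan,FGV}.  For orthonormal
$e_1,e_2$, define $X_1:=\ln|We_1|$ and $X_1+X_2:=\ln|We_1\wedge We_2|$, with
$W=W(t,0)$.  Then $(X_1,X_2)$ is a Brownian motion with drifts $\lb=d\Delta/2$
and $\lb-d\Delta/(d-1)$.  Per unit time, both variances equal $\Delta$ and the
covariance is $-\Delta/(d-1)$.  In particular $\zeta=d/2$.

\section{The Coiled State}
\label{sec:coiled}

For $\De<1$ the first term of \eqref{eq:int} vanishes as $s\to-\infty$.  Since
$du\ge dt/\tau$, we obtain
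\begin{equation}
  \A(t)\le\eps^2\A_{\mathrm H}(t),\qquad
  \A_{\mathrm H}(t):=\frac2\tau\int_{-\infty}^te^{-2(t-s)/\tau}\,
  W(t,s)W(t,s)^T\,ds .
  \label{eq:hook}
\end{equation}
Thus $x$ and the increments of $U$ tend to zero with $\eps$, locally uniformly
in time.  By dominated convergence, $\A/\eps^2$ tends to the Hookean tensor
$\A_{\mathrm H}$.

In the BK flow $\sigma^T$ has the same statistics as $\sigma$.  For a fixed
unit vector $v$, the projection $v\cdot\A_{\mathrm H}v$ is therefore
distributed as $2\xi\int_0^\infty e^{2(\mathcal B_t+at)}dt$, with $\mathcal B$
a standard Brownian motion.  By Dufresne's identity~\cite{Dufresne}, this is
distributed as $\xi$ divided by a gamma variable of shape $-a$.  The coiled
distribution of Ref.~\cite{Thiffeault}, without its lower cutoff, is thus exact
for the Hookean length \emph{projected on a fixed direction}.

We shall use this only as a bound.  The trace is a sum of $d$ projections, so
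for each $\eta>0$
\begin{equation}
  \av{x^r}\le C_\eta\,\eps^{2r}\le C_\eta\,\eps^{2\alpha-2\eta},\qquad
  r:=\max(\alpha-\eta,0).
  \label{eq:apriori}
\end{equation}
This holds uniformly for $\De$ in compact subsets of $(0,\infty)$, being
trivial when $r=0$.

\section{The Stretched State}
\label{sec:stretched}

We return to a general flow and first bound the stress along a single
trajectory.  Take $U(0)=0$, and define
\begin{equation}
  g(t,s):=h(t,s)-\frac{t-s}\tau,\qquad
  V_\ell(T):=\sup\sum_i\,[g(t_i,s_i)-\ell],
\end{equation}
with the supremum now over families of intervals in $[0,T]$.  For $\ell>0$ the
function $V_\ell$ is continuous and nondecreasing, and
$V_\ell(t)-V_\ell(s)\ge g(t,s)-\ell$.  If $0<\delta\le1$,
$c:=\ln(2\sqrt d/\delta)$ and $0<\ell\le L-c$, then
\begin{equation}
  U(T)\le V_\ell(T)+\delta T/\tau+\ell+c .
  \label{eq:upper}
\end{equation}
Indeed, suppose that $U(t)-V_\ell(t)-\delta t/\tau$ reaches $\ell+c$, and let
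$t$ be the first time it does so.  Then $U(t)\ge g(t,0)+c$, and
$U(t)-U(s)\ge g(t,s)-\ell+\delta(t-s)/\tau$ for $0\le s\le t$.  The trace of
\eqref{eq:int} gives
\[
  x(t)\le e^{-2c}+(d/\delta)\,e^{2(\ell-L)}<\delta/2 .
\]
Hence $dU<\delta\,dt/\tau$ near $t$.  The function considered is then strictly
decreasing near $t$, a contradiction.

In the other direction, $x(t)\le1$ and the second term of \eqref{eq:int} give
\begin{equation}
  U(t)-U(s)\ge\min_{s\le t'\le s+1}g(t,t')-L+\tfrac12\ln(2/\tau),
  \qquad t\ge s+1 .
  \label{eq:lower}
\end{equation}
The first term, in which $\A(s)$ is positive definite, shows similarly that $u$
grows at least at the rate $\lb$.  By the ergodic theorem,
\begin{equation}
  S\ge\De-1 .
  \label{eq:Slower}
\end{equation}

Now let $\eps\to0$ at fixed $\tau$.  By the compactness proved in
Appendix~\ref{app:unique}, the joint law of $(W,\A,U)$ has limit points, and
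these are stationary solutions with $\eps=0$.  Along such a subsequence $S$
converges to the corresponding mean, because \eqref{eq:upper} with
$\ell=\delta=1$ bounds $U(1)$ by a fixed variable that is integrable by
\eqref{eq:integrable}.  In the limit,
\begin{equation}
  \A(t)=e^{-2[u(t)-u(0)]}\,W(t,0)\A(0)W(t,0)^T
  \label{eq:limit}
\end{equation}
for all real $t$, and $u(t)/t$ has the same limit $\bar u$ as $t\to\pm\infty$.
On the event $\A=0$ we have $\bar u=1/\tau$.  On the event $\A\ne0$ we have
$\bar u>1/\tau$, and also $\bar u\le\lb$, since a positive stationary process
cannot tend to zero.  For $\De\le1$ this forces $\A=0$.  For $\De>1$ we have
$\bar u\le\lb$ on both events, while $\av{\bar u}\ge\lb$ by \eqref{eq:Slower}.
Then $\bar u=\lb$ and $\A\ne0$ almost surely.  In all cases,
\begin{equation}
  \lim_{\eps\to0}S=\max(\De-1,0).
  \label{eq:Slimit}
\end{equation}
The stress thus grows linearly with $\De$.  The saturating law of
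Ref.~\cite{Thiffeault} describes $\av{\rho^2}$, which lacks the factor $f$.

For $\De>1$, Eq.~\eqref{eq:limit} and $x\le1$ also give
$|W(-t,0)v|\le e^{-\lb t+o(t)}$ as $t\to\infty$, for every $v$ in the range of
$\A(0)$.  By Oseledets' theorem~\cite{Arnold}, such vectors lie in the subspace
belonging to the largest Lyapunov exponent.  If that exponent is simple, with
direction $e(t)$ and logarithmic stretching $X(t)$ along it, then
\begin{equation}
  \A=\rho^2\,ee^T,\qquad d\ln\rho=dX-du .
  \label{eq:rankone}
\end{equation}
This scalar equation has only one nonzero stationary solution, because by
\eqref{eq:du} the distance $|\ln(\rho/\tilde\rho)|$ between two solutions
decreases strictly unless it is zero.  The limit point is therefore unique.
This proves the reduction assumed in Ref.~\cite{Thiffeault}, for which physical
arguments were given in Refs.~\cite{FL,FP}.

\section{The Transition in White Noise}
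\label{sec:BK}

At $\De=1$ the limit just taken gives only $\A\to0$.  To go further we take the
BK flow, with $\De$ in any fixed compact subset of $(0,\infty)$.  Exponents
denoted $\nu$ are bounded and exceed $\alpha$ by at least a fixed margin.  The
constants $C$ and $\kappa>0$ may change from line to line, but are uniform in
$\De$, $\nu$ and small $\eps$.  The number $\eta$ of \eqref{eq:apriori} may be
taken as small as we please, at the cost of increasing $C$.

By \eqref{eq:BK}, the It\^o differential of the trace is
\begin{equation}
  dx=[(d+2)\Delta\,x+2d\eps^2/\tau]\,dt-2x\,du+d\mathcal M .
\end{equation}
The martingale $\mathcal M$ has quadratic variation $4\Delta(1-w)x^2dt$, where
\begin{equation}
  w:=\frac d{d-1}\Big(1-\frac{\tr\A^2}{x^2}\Big),\qquad
  0\le w\le2dR,\qquad R:=\frac{\rho_2^2}{\rho_1^2}.
\end{equation}
It is the shape factor $w$ that prevents closure.  We apply It\^o's formula to
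a function $\phi(x)$, average, and write $\chi:=x\phi'$ and $b:=\xi\eps^2$.
This gives
\begin{equation}
  \xi\sw{\chi}=\av{x\chi'+a\chi}+\av{d\,b\,\chi/x-w(x\chi'-\chi)} .
  \label{eq:trace}
\end{equation}
The choice $\chi=x$, together with $\sw x=S-\av x$, yields the exact relation
\begin{equation}
  \xi\,(S-d\eps^2)=(\zeta+1)\av{\rho^2}.
  \label{eq:Sexact}
\end{equation}
Appendix~\ref{app:width} shows that $\av{1/x}$ is finite, so that
\eqref{eq:trace} is valid whenever $\chi\in C^1(0,1]$ and
$|\chi|+|x\chi'|\le Cx^\nu$.  It also shows that for each $\beta>0$
\begin{equation}
  \eps^2\av{x^{\nu-1}}+\av{R^\beta x^\nu}\le C\eps^{2\alpha+\kappa}.
  \label{eq:errors}
\end{equation}

We first find the shape of the distribution, using Stein's method for the beta
law~\cite{Stein}.  For $\theta$ continuous on $(0,1]$ and $C^1$ on
$[\frac12,1]$, let
\[
  \|\theta\|_\nu:=\sup_{(0,1]}x^{1-\nu}|\theta|+\sup_{[1/2,1]}|\theta'|,\qquad
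  I(\theta):=\int_0^1\theta(y)\,y^a(1-y)^{\xi-1}dy .
\]
If $\|\theta\|_\nu<\infty$ and $I(\theta)=0$, the function
\[
  \chi(x):=\xi\,x^{-a}(1-x)^{-\xi}\int_0^x\theta(y)\,y^a(1-y)^{\xi-1}dy
\]
solves $(1-x)(\chi'+a\chi/x)-\xi\chi=\xi\theta$ and satisfies
$|\chi|+|x\chi'|\le C\|\theta\|_\nu\,x^\nu$.  For $x\le\frac12$ the bound is
immediate.  For $x\ge\frac12$ it follows on replacing $\int_0^x$ by $-\int_x^1$
and substituting $y=1-(1-x)t$.  By \eqref{eq:sw} and \eqref{eq:trace},
$-\xi\sw\theta$ equals the last average in \eqref{eq:trace}, which is
controlled by \eqref{eq:errors}.

For general $\theta$ we subtract $I(\theta)\theta_0$, where $\theta_0\ge0$ is a
smooth bump supported in $(\frac13,\frac23)$ with $I(\theta_0)=1$.  The outcome
is
\begin{equation}
  \sw\theta=N\,I(\theta)+O(\eps^{2\alpha+\kappa}\|\theta\|_\nu),\qquad
  0\le N:=\sw{\theta_0}\le C\eps^{2\alpha-2\eta},
  \label{eq:shape}
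\end{equation}
where the bound on $N$ comes from \eqref{eq:apriori}.  Two consequences will be
needed:
\begin{equation}
  \sw{x^{\nu-1}}\le C\eps^{2\alpha-2\eta},\qquad
  \sw{R^\beta x^{\nu-1}}\le C\eps^{2\alpha+\kappa}.
  \label{eq:conseq}
\end{equation}
The first is immediate.  In the second, the region $x\le1-\delta$ contributes
at most $\av{R^\beta x^\nu}/\delta$.  The remaining region contributes at most
$C(N\delta^\xi+\eps^{2\alpha+\kappa}/\delta)$, by \eqref{eq:shape} with a
smooth cutoff.  We take $\delta=\eps^{\kappa/2}$ and then choose $\eta$ small.

It remains to find the amplitude $N$.  Normalizing the distribution does not
give it directly, because \eqref{eq:shape} does not describe the coiled
polymers.  Instead we use the projection $q:=v\cdot\A v$, and write $\Ev$ for
the uniform average over unit vectors $v$.  By \eqref{eq:BK}, the flow
contributes to the drift of $\phi(q)$ the amount
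\begin{multline}
  \frac{\Delta}{d-1}\Big\{[(d+1)x-2q]\,\phi'
  +2\,[(d+1)|\A v|^2-2q^2]\,\phi''\Big\}\\
  =(d+2)\Delta\,q\phi'+2\Delta\,q^2\phi''
  +\frac{(d+1)\Delta}{2(d-1)}\,\nabla_v^2\phi(q).
\end{multline}
Here $\nabla_v^2\phi(q)=2(x-d\,q)\phi'+4(|\A v|^2-q^2)\phi''$ is the Laplacian
on the unit sphere, and its average over $v$ vanishes.  The analogue of
\eqref{eq:trace} therefore contains no shape factor:
\[
  \xi\sw{\Ev\chi(q)}=\av{\Ev(q\chi'+a\chi+b\chi/q)} .
\]
The equation $q\chi'+a\chi+b\chi/q=1$ has a solution that is smooth on $[0,1]$
and vanishes at $q=0$, namely
\[
  \Psi(q):=\int_0^\infty e^{-zt}(1+t)^{-a-1}dt=z^ae^z\,\Gamma(-a,z),
  \qquad z:=b/q,
\]
where $\Gamma(\cdot,z)$ is the upper incomplete gamma function.  We arrive at a
sum rule that is exact for all $\eps$ and $\De$,
\begin{equation}
  \xi\,\sw{\Ev\Psi(v\cdot\A v)}=1 .
  \label{eq:sumrule}
\end{equation}

To evaluate it we replace $\Psi$ by its leading terms at small $z$, denoted
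$\Psi_0$.  For all $z>0$,
\begin{equation}
  \begin{array}{lll}
  a>\frac14: &\quad \Psi_0=1/a, &\quad |\Psi-\Psi_0|\le Cz^{1/8},\\[2pt]
  |a|\le\frac14: &\quad \Psi_0=1/a+\Gamma(-a)z^a,
     &\quad |\Psi-\Psi_0|\le Cz^{1/3},\\[2pt]
  a<-\frac14: &\quad \Psi_0=\Gamma(-a)z^a,
     &\quad |\Psi-\Psi_0|\le C(z^{a+1/8}+1).
  \end{array}
  \label{eq:Psi0}
\end{equation}
The first line follows from $1-e^{-zt}\le(zt)^{1/8}$.  The other two follow
from the series for $\Gamma(-a,z)$ when $z\le1$, and by bounding $\Psi$ and
$\Psi_0$ separately when $z\ge1$.  In the middle line the poles at $a=0$
cancel, and $|\Psi_0|\le C(1+|\ln z|)\max(1,z^a)$ uniformly in $a$.

Let $v_1$ be the component of $v$ along the major axis of $\A$, so that
$xv_1^2/d\le q\le x$.  Since $\Ev|v_1|^{-k}$ is finite for $k<1$, the three
remainders contribute to \eqref{eq:sumrule} at most constant multiples of
\[
  b^{1/8}\sw{x^{-1/8}},\qquad b^{1/3}\sw{x^{-1/3}},\qquad
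  b^{1/8-\alpha}\sw{x^{\alpha-1/8}}+S .
\]
Each is $O(\eps^\kappa)$ by \eqref{eq:conseq}.  In the last case we also use
$S\le C\eps^{1/4}$, which follows from \eqref{eq:Sexact} and
$\av x\le\av{x^{1/8}}\le C\eps^{1/4}$.

Next we replace $q$ by $xv_1^2$ in $\Psi_0$.  We have
$|\ln(q/xv_1^2)|\le\ln(1+dR/v_1^2)$, and hence, for $a\le\frac14$,
\[
  |q^{-a}-(xv_1^2)^{-a}|\le C\,|a|\,x^{-a}R^{1/8}|v_1|^{-3/4}.
\]
The factor $|a|$ cancels the pole of $\Gamma(-a)$.  The replacement thus costs
at most $C\eps^{2a}\sw{R^{1/8}x^{-a}}$, which is $O(\eps^\kappa)$ by
\eqref{eq:conseq} with $\nu=1-a$.

What is left is the function $\theta_*(x):=\Ev\Psi_0(xv_1^2)$ of $x$ alone.  It
satisfies $\|\theta_*\|_\nu\le CL\eps^{-2\alpha}$, with $\nu=1$, $\frac23$ and
$\alpha+1$ in the three cases.  Equations \eqref{eq:shape} and
\eqref{eq:sumrule} now give $NZ=1+O(\eps^\kappa)$, where $Z:=\xi I(\theta_*)$.
The angular average is
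$\Ev|v_1|^{-2a}=\Gamma(\frac12-a)\Gamma(\frac d2)/[\sqrt\pi\,\Gamma(\xi)]$,
because $d/2-a=\xi$.  With $\Bf$ the beta function, we find
\begin{equation}
  Z=Z_{\mathrm s}+Z_{\mathrm c},\qquad
  Z_{\mathrm s}=\Bf(a,\xi+1),\qquad
  Z_{\mathrm c}=\frac{\Gamma(-a)\,\Gamma(\frac12-a)\,\Gamma(\frac d2)}
  {\sqrt\pi\,\Gamma(\xi)}
  \left(\frac{\xi\rho_0^2}{\rho_{\mathrm m}^2}\right)^{\!a}.
  \label{eq:Z}
\end{equation}
As in \eqref{eq:Psi0}, $Z_{\mathrm c}$ is omitted for $a>\frac14$ and
$Z_{\mathrm s}$ for $a<-\frac14$; at $a=0$ the sum is understood as a limit.

Since $|Z|\le CL\eps^{-2\alpha}$, we have $N\ge\eps^{2\alpha}/(CL)$, and the
error in \eqref{eq:shape} is smaller than $N$ by a power of $\eps$.  Taking
$\theta=(1-x)x^{n/2-1}$ and restoring units, we conclude that for every $\De>0$
and every real $n>2\alpha$,
\begin{equation}
  \frac{\av{\rho^n}}{\rho_{\mathrm m}^n}
  =\frac{\Bf(a+n/2,\,\xi+1)}{Z}\,\big[1+O(\eps^\kappa)\big].
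  \label{eq:moments}
\end{equation}
By \eqref{eq:errors}, the same formula holds for the major axis $\rho_1$.
Enclosing a step between smooth functions of width $\eps^{\kappa/2}$ gives
likewise, for fixed $\rho_{\mathrm c}/\rho_{\mathrm m}\in(0,1)$,
\begin{equation}
  \mathrm{Prob}\,(\rho>\rho_{\mathrm c})=\frac{1+O(\eps^\kappa)}{Z}
  \int_{\rho_{\mathrm c}^2/\rho_{\mathrm m}^2}^1x^{a-1}(1-x)^\xi\,dx .
  \label{eq:prob}
\end{equation}
Both estimates are uniform across $\De=1$.  We have not tried to optimize
$\kappa$, and the low moments $n\le2\alpha$ of the coiled state are not
covered.

Keeping only $Z_{\mathrm s}$ in \eqref{eq:moments} recovers the stretched-state
moments of Ref.~\cite{Thiffeault}.  They vanish at $\De=1$ because
$Z_{\mathrm s}$ has a pole there, and $Z_{\mathrm c}$ removes that pole.  At
the transition,
\begin{equation}
  \frac{\av{\rho^2}}{\rho_{\mathrm m}^2}
  =\frac{2+O(\eps^\kappa)}{(d+2)\,Z},\qquad
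  Z=2\ln\frac{\rho_{\mathrm m}}{\rho_0}-\gamma_{\mathrm E}-
  \begin{cases}1+\ln4,&d=2,\\ \frac{14}3-\ln\frac83,&d=3,\end{cases}
  \label{eq:critical}
\end{equation}
with $\gamma_{\mathrm E}$ Euler's constant.  In three dimensions
$Z\simeq2L-4.26$, so the constant is comparable to the logarithm for realistic
polymers.

If polymers break at the length $\rho_{\mathrm c}$, then \eqref{eq:prob} is the
fraction of the stationary ensemble that exceeds the threshold.  (The rate of
breaking is a separate, first-passage problem~\cite{VWRP}.)  Below the
transition this fraction is of order $\eps^{2\alpha}$.  Integrating the
dumbbell distribution of Ref.~\cite{MV} at fixed $\De<1$ gives, to leading
order, the same expression multiplied by
$2^\alpha\Gamma(\alpha+\frac12)/\sqrt\pi$.  This factor measures the effect of
the Peterlin closure on large extensions.

\section{The Transition in Correlated Flows}
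\label{sec:correlated}

We now drop the BK statistics and let $\tilde h(t,s):=h(t,s)-\lb(t-s)$.  We
assume only that, for some $p>2$ and $\Delta>0$,
\begin{equation}
  \av{|\tilde h(t,0)|^p}\le Ct^{p/2}\quad(t>0),\qquad
  T^{-1/2}\,\tilde h(Tt,0)\to\sqrt\Delta\,\mathcal B_t\quad(T\to\infty),
  \label{eq:CLT}
\end{equation}
with convergence in the sense of finite-dimensional distributions.  This is the
usual central limit hypothesis for finite-time Lyapunov exponents.

For instance, let $v$ be a uniformly random unit vector independent of the
flow.  Then $0\le h(t,0)-\ln|W(t,0)v|\le-\ln|v\cdot n|$, with $n$ the most
stretched direction, so the difference has bounded moments of all orders.  The
process $\ln|W(t,0)v|$ is a Brownian motion in the BK flow.  In an isotropic
renewing flow with bounded gradients and any renewal period, it is a random
walk up to a bounded error.  For $t\le1$ the moment bound follows in both cases
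from $0\le h\le\|W-\mathbb I\|$.  Both flows thus satisfy \eqref{eq:CLT},
provided the walk has nonzero variance.

Appendix~\ref{app:clt} draws two consequences from \eqref{eq:CLT}.  First,
$T^{-1/2}\tilde h(Tt,Ts)$ converges in law to
$\sqrt\Delta(\mathcal B_t-\mathcal B_s)$, uniformly on $0\le s\le t\le1$.
Second, for $2<p_1<p$,
\begin{equation}
  V_\ell(T)\le\max(\lb-1/\tau,0)\,T+\ell^{1-p_1}Q^{p_1},\qquad
  \av{Q^p}\le CT^{p/2}.
  \label{eq:Vbound}
\end{equation}
With $1/\tau=0$ this also proves \eqref{eq:integrable}.

Let $\eps\to0$, and let $\tau$ vary so that $(\lb-1/\tau)L$ tends to a finite
limit $\mu$.  We rescale time by $L^2$ and logarithms of lengths by $L$.  Then
$g$ converges to the increments of $Y_t:=\mu t+\sqrt\Delta\,\mathcal B_t$, and
by Skorokhod's representation we may take the convergence to be almost sure.
For fixed $K$, choose $T=KL^2$, $\delta=L^{-2}$ and $\ell=L-c$ in
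\eqref{eq:upper}, so that $\ell/L\to1$.  By the uniform continuity of $Y$, the
number of intervals that contribute to $V_\ell(T)$ stays bounded.  Hence
\[
  V_\ell(T)/L\to\mathcal V(K):=\sup\sum_i\,[Y_{t_i}-Y_{s_i}-1],
\]
the upward truncated variation of $Y$ on $[0,K]$~\cite{LM}.  The means also
converge, since \eqref{eq:Vbound} bounds a moment of $V_\ell(T)/L$ of order
$p/p_1>1$.  On the other hand, summing \eqref{eq:lower} over the intervals of
any fixed family gives $\liminf U(T)/L\ge\mathcal V(K)$.  As
$\av{U(T)}=TS/\tau$, Fatou's lemma and \eqref{eq:upper} yield
\begin{equation}
  \frac{\av{\mathcal V(K)}}K\le\liminf\frac{LS}\tau
  \le\limsup\frac{LS}\tau\le\frac{\av{\mathcal V(K)}+1}K .
  \label{eq:squeeze}
\end{equation}

To evaluate $\mathcal V$, reflect $Y$ in the interval $[0,1]$, starting from
$0$.  The push exerted by the upper wall during $[s,t]$ is at least
$Y_t-Y_s-1$.  Equality holds on each interval that runs from the start of a
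crossing from $0$ to $1$ to the last visit to $1$ before the next return to $0$
(or before time $K$).  These intervals carry all of the push, so
$\mathcal V(K)$ is the total push of the upper wall.  Its mean rate at long
times is $\mu/(1-e^{-2\mu/\Delta})$, or $\Delta/2$ if $\mu=0$~\cite{Harrison}.
Letting $K\to\infty$ in \eqref{eq:squeeze}, we see that $LS/\tau$ tends to this
rate.

If instead $(\lb-1/\tau)L\to\infty$, we take $T=L^2$ in \eqref{eq:upper} and
\eqref{eq:Vbound}.  With \eqref{eq:Slower}, this gives
$0\le S-(\De-1)\le C\tau/L$, so that $S/(\De-1)\to1$.  Every sequence with
$(\De-1)L$ bounded below has a subsequence of one of these two kinds.  We
conclude that, for a given flow and any fixed $K_0$,
\begin{equation}
  S=\frac{\De-1}{1-(\rho_0/\rho_{\mathrm m})^{2(\zeta-\xi)}}\;[1+o(1)]
  \qquad\text{as }\eps\to0,\text{ uniformly for }\De\ge1-K_0/L .
  \label{eq:universal}
\end{equation}
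At $\De=1$ the formula is to be read as
\begin{equation}
  S=\frac{\Delta}{2\lb\,\ln(\rho_{\mathrm m}/\rho_0)}\;[1+o(1)] .
  \label{eq:universalcrit}
\end{equation}
For the BK flow this agrees with \eqref{eq:Sexact} and \eqref{eq:critical},
which were derived by a different method.

The corner in \eqref{eq:Slimit} is thus rounded over a range of Deborah numbers
of order $1/L$, in a way that depends on the flow only through $\lb$ and
$\Delta$.  We do not claim \eqref{eq:universal} at fixed $\De<1$, where large
deviations of the stretching matter~\cite{BFL}.  An inverse logarithm like
\eqref{eq:universalcrit} is known for the free energy of the Ising chain in
independent random fields of zero mean, a problem of $2\times2$ transfer
matrices~\cite{DH,Ising}.  The picture of a random walk between two walls
appears there as well.

\appendix

\section{Uniqueness of the Stationary State}
\label{app:unique}

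The argument rests on a comparison principle.  Let $\eps>0$, let $(\A,u)$ and
$(\tilde\A,\tilde u)$ solve \eqref{eq:int}--\eqref{eq:du} in the same flow, and
put $\mathbb C:=e^{2u}\A$.  If $u\le\tilde u$ and
$\mathbb C\le\tilde{\mathbb C}$ at time $0$, then both inequalities persist.

To see this, suppose that $u-\tilde u$ has a positive maximum $M$ on some
interval $[0,t_1]$, first attained at $t_0$.  Equation \eqref{eq:int} gives the
strict inequality $\tr\mathbb C(t_0)<e^{2M}\tr\tilde{\mathbb C}(t_0)$, that is,
$x(t_0)<\tilde x(t_0)$.  By \eqref{eq:du}, $du\le d\tilde u$ near $t_0$, which
contradicts the choice of $t_0$.  Hence $u\le\tilde u$, and
$\mathbb C\le\tilde{\mathbb C}$ follows from \eqref{eq:int}.  In particular,
the initial value problem has at most one solution.

For smooth $W$ and $x(0)<1$, Eq.~\eqref{eq:A} has a global solution with $x<1$,
because $f$ diverges at $x=1$.  To reach general data we bound the increments
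of $u$.  Given $[s,t]$ and a small $\delta>0$, let $s'$ and $t'$ be the first
and last times in $[s,t]$, if any, at which $x\ge1-\delta$.  Outside $[s',t']$
we have $du\le dt/(\delta\tau)$, while the trace of \eqref{eq:int} gives
\[
  1-\delta\le e^{-2[u(t')-u(s')]}\,\|W(t',s')\|^2+C(t-s).
\]
Thus $u$, and with it $\A$, is equicontinuous on bounded time intervals.  This
holds uniformly in the initial data, in $0\le\eps\le1$, and for $W$ in compact
sets of paths.  Equations \eqref{eq:int}--\eqref{eq:du} pass to uniform limits.
Solutions therefore exist for all continuous $W$, and for $\eps>0$ they depend
continuously on $W$ and $\A(0)$.  A continuous random dynamical system on a
compact metric space has an invariant measure~\cite[Sec.~1.5]{Arnold}, so a
stationary solution exists.  It is positive definite by \eqref{eq:int}.

For positive definite tensors, let $m(\A,\tilde\A)$ be the least $m\ge0$ with
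$\A\le e^{2m}\tilde\A$, and let $D:=m(\A,\tilde\A)+m(\tilde\A,\A)$.  This is a
Hilbert projective metric, the standard tool for order-preserving homogeneous
maps~\cite{LN}.  The quantity $M(t):=u-\tilde u+m(\A,\tilde\A)$ is the least
$M$ with $u\le\tilde u+M$ and $\mathbb C\le e^{2M}\tilde{\mathbb C}$.  Adding a
constant to $\tilde u$ gives another solution, so $M$ is nonincreasing by
comparison.  The same holds for $\tilde M$, defined by exchanging the two
solutions, and $D=M+\tilde M$.

Suppose that $D$ is constant on an interval, so that $M$ and $\tilde M$ are
constant too.  If $u-\tilde u<M$ at an interior time, then by \eqref{eq:int}
both inequalities defining $M$ are strict just afterwards, which is impossible.
So $u-\tilde u=M$, likewise $\tilde u-u=\tilde M$, and $D=0$.  The distance $D$
therefore decreases strictly unless it vanishes.

Take two stationary solutions, conditionally independent given the flow.  Their
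distance is stationary and nonincreasing, hence constant, hence zero.  The
stationary solution $\A$ is thus unique and is a function of the flow.  If
another solution stayed at a distance $D\in[1/k,k]$ from it, then by
compactness the decrease of $D$ during $[j,j+1]$ would be at least some $F_j>0$,
with $F_j$ a stationary sequence.  Since $\sum F_j=\infty$ almost surely, this
cannot happen, and $D\to0$.  It follows that $\A(0)$ is the limit in
probability of solutions started in the remote past, and so depends only on the
past of the flow.

\section{Upper Bound on Polymer Width}
\label{app:width}

We prove \eqref{eq:errors}.  For $\chi=x/(x+\delta)$ all the terms in
\eqref{eq:trace} are bounded, and the identity gives
$d\,b\,\av{1/(x+\delta)}\le\xi S+C$.  Since $S$ is bounded by
\eqref{eq:Sexact}, letting $\delta\to0$ shows that $\eps^2\av{1/x}\le C$.
Jensen's inequality, applied to this bound if $\nu<1$ and to \eqref{eq:apriori}
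if $\nu\ge1$, then gives $\eps^2\av{x^{\nu-1}}\le C\eps^{2\min(\nu,r+1)}$.
This disposes of the first term.

For the second term we may assume $\beta\le\min(\frac18,\nu-\alpha)$, since
$R\le1$.  Write $\A(T)=\A'+\A''$ for the two terms of \eqref{eq:int} with $s=0$
and $t=T$.  Let $x'$ and $x''$ be their traces, and $R'$ the value of $R$ for
$\A'$.  Weyl's inequality gives $R\le R'+d\,x''/x$ at time $T$.  As $x\le1$ and
$\nu-\beta\ge r$,
\begin{equation}
  R^\beta x^\nu\le C\,\big(R'^{\,\beta}x'^{\,r}+x''^{\,\beta}x^r\big).
  \label{eq:split}
\end{equation}

Fix an integer $k\ge2\alpha+2$.  The moments of $\|W\|$ grow at most
exponentially, so $\av{x''^{\,k}}\le C\eps^{2k}e^{c_1T}$ for some $c_1>0$.  We
choose $T=L/c_1$.  Markov's inequality then gives
$\mathrm{Prob}\,(x''>\eps)\le C\eps^{2\alpha+1}$, and by \eqref{eq:apriori} the
last term of \eqref{eq:split} has mean at most
$C(\eps^{2r+\beta}+\eps^{2\alpha+1})$.

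Let $\omega_1\ge\omega_2$ be the two largest singular values of $W=W(T,0)$, and
$n$ its most stretched initial direction.  Let $e$ be the major axis of
$\A(0)$.  Areas are stretched by at most $\omega_1\omega_2$, and
$|We|\ge\omega_1|e\cdot n|$.  Therefore
\[
  R'\le(\omega_2/\omega_1)^2\,|e\cdot n|^{-4},\qquad
  x'\le x(0)\,e^{-2T/\tau}\omega_1^2 .
\]
The matrix $W$ is independent of $\A(0)$.  By isotropy, its right singular
frame is uniformly distributed and independent of the $\omega_i$.  The factor
$|e\cdot n|^{-4\beta}$ thus averages to a finite constant.  Moreover, given the
$\omega_i$, the frame is close to $e_1,e_2$ with a fixed positive probability,
and then $e^{X_i}$ is within a factor $2$ of $\omega_i$ for $i=1,2$.  The
Gaussian statistics recalled in Section~\ref{sec:eom} now give
\begin{align*}
  \av{R'^{\,\beta}x'^{\,r}}
  &\le C\eps^{2r}e^{-2rT/\tau}\,\av{e^{(2r-2\beta)X_1+2\beta X_2}}\\
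  &=C\eps^{2r}\exp\Big\{2\Delta T\Big[r(a+r)
    -\frac{d\,\beta}{d-1}\,(1+2r-2\beta)\Big]\Big\}
  \le C\eps^{2r+\beta\Delta/c_1},
\end{align*}
because $r(a+r)\le0$.  Neither $\beta$ nor $c_1$ depends on $\eta$, and
$r\ge\alpha-\eta$.  Taking $\eta$ small proves \eqref{eq:errors}.

\section{Fluctuations of the Stretching}
\label{app:clt}

The function $\tilde h$ is continuous and subadditive:
$\tilde h(t,s)\le\tilde h(t,t')+\tilde h(t',s)$ for $s\le t'\le t$.  Divide
$[0,T]$ into $2^j$ equal intervals, and let $y_j$ be the $\ell^{p_1}$ norm of
the positive parts of $\tilde h$ on them.  Put $Q_k:=2\sum_{j\ge k}y_j$.
Minkowski's inequality and \eqref{eq:CLT} give
\begin{equation}
  \av{Q_k^p}^{1/p}\le C\sqrt T\;2^{-k(1/2-1/p_1)} .
  \label{eq:Qk}
\end{equation}
An interval with dyadic endpoints and length at most $2^{-k}T$ is a union of
dyadic intervals, at most two from each generation $j\ge k$.  By subadditivity
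and continuity, any family of nonoverlapping intervals of at most this length
satisfies
\[
  \sum_i\max(\tilde h(t_i,s_i),0)^{p_1}\le Q_k^{p_1}.
\]
Since $y-\ell\le\ell^{1-p_1}y^{p_1}$ for $y\ge0$, this proves \eqref{eq:Vbound}
with $Q=Q_0$.

Next, \eqref{eq:CLT} and uniform integrability imply
$\av{\tilde h(T,0)}=o(\sqrt T)$.  When $s/T$ and $t/T$ are fixed, the
nonnegative quantity $\tilde h(t,s)+\tilde h(s,0)-\tilde h(t,0)$ therefore has
mean $o(\sqrt T)$.  On the grid of any fixed generation $k$, the variables
$T^{-1/2}\tilde h(t,s)$ thus converge jointly to Brownian increments.  For
general $s\le t$, let $s_\pm$ and $t_\pm$ be the neighboring grid points.
Subadditivity gives
\[
  \tilde h(t_+,s_-)-2Q_k\le\tilde h(t,s)\le\tilde h(t_-,s_+)+2Q_k ,
\]
where $\tilde h(t_-,s_+)$ is replaced by zero if $t_-<s_+$.  Letting
$T\to\infty$ and then $k\to\infty$, and using \eqref{eq:Qk}, we obtain the
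uniform convergence used in Section~\ref{sec:correlated}.

\end{document}
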